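\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Initial exponential subfields of the surreals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
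Ehrlich and Kaplan proved that the initial exponential subfields of Conway's field $\No$ are, up to isomorphism, the truncation closed, cross sectional exponential subfields of transserial Hahn fields. We give a short proof of their theorem, for sets and proper classes alike. The embedding into $\No$ is obtained from a map of ordered classes compatible with Gonshor's function $h$, and both implications rest on one lemma about the Conway name of the simplest number in a cut. Along the way we obtain a brief proof of the theorem of Berarducci and Mantova that $\No$ satisfies Schmeling's axiom (T4).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%------------------------------------------------%
\section{Introduction}\label{sec:In}
%------------------------------------------------%
The surreal numbers of J. H. Conway~\cite{CO} form a real closed field $\No$ that contains both the reals and the ordinals. They also form a full binary tree, and a subclass of $\No$ is called \emph{initial} if it contains the predecessors of all its members. Ehrlich~\cite{EH} determined which ordered fields sit in the tree in this way.

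\begin{proposition}
Up to isomorphism, the initial subfields of $\No$ are the truncation closed, cross sectional subfields of those Hahn fields $\R((t^\Gamma))$ for which $\Gamma$ is an initial subgroup of $\No$.
\end{proposition}

Kruskal and Gonshor~\cite{GO} equipped $\No$ with an exponential function, and van den Dries and Ehrlich~\cite{vdDE} showed that the result is an elementary extension of the real exponential field. Berarducci and Mantova~\cite[Theorem 8.10]{BM} then proved that $\No$ obeys Schmeling's axioms for transseries~\cite{SC}, the delicate one being the axiom (T4) on iterated logarithms. Hahn fields obeying these axioms are called \emph{transserial}. They appear in the exponential counterpart of Ehrlich's result, due to Ehrlich and Kaplan~\cite[Theorem 9.1]{EK}:

\begin{theorem*}
An ordered exponential field has an isomorphic copy among the initial exponential subfields of $\No$ exactly when it has one among the truncation closed, cross sectional exponential subfields of transserial Hahn fields.
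\end{theorem*}

Fornasiero~\cite{F} had earlier constructed initial embeddings for the models of the theory of the reals with restricted analytic functions and exponentiation. Freni~\cite{Fr} has since used the embedding theorem of~\cite{EK} to treat all models of the theory of the real exponential field.

The purpose of this note is to give a shorter proof of the theorem above. The proof in~\cite[\S\S6--8]{EK} passes through some two dozen intermediate statements. It regards the value group $\Gamma$ as a Hahn space over the coefficient field and embeds it one subspace at a time. Each step must therefore control linear independence, the ordering of linear combinations, and the truncations of the exponents as well as those of the series.

We construct instead a strictly increasing map $f:\Gamma^{>0}\to\No$, which is not asked to respect any algebraic operation. It need only have initial image and satisfy
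\[
\log t^s=\sum_u r_ut^u\quad\Longrightarrow\quad h(f(s))=\sum_u r_u\omega^{f(u)},
\]
where $h$ is Gonshor's function. The embeddings of the value group and of the field are then given by explicit formulas. The one fact about simplicity that drives the argument is Lemma~\ref{newterm}: if the options of a surreal number use only exponents from a class $G$, then the number has at most one exponent outside $G$, and that exponent comes last, has coefficient $\pm1$, and has options in $G$. After the preliminaries in \S\ref{sec:P1}--\S\ref{sec:TF}, we use this lemma in \S\ref{sec:SL} to prove (T4) for $\No$ and in \S\ref{sec:TE} to construct $f$. The theorem follows in \S\ref{sec:IE}. About $\No$ we assume only the standard facts listed in \S\ref{sec:P1} and \S\ref{sec:P2}.

Several ideas are taken from earlier work. The plan of alternately adjoining exponentials and paths of iterated logarithms is that of~\cite{EK}, where it is adapted from Ressayre~\cite{R}. Our Lemmas~\ref{newterm} and~\ref{path} take the place of~\cite[Lemmas 2.1 and 7.3]{EK}, which are their closest antecedents. The encoding of a logarithm by a map of ordered classes comes from Gonshor~\cite{GO} and is developed by Berarducci, Kuhlmann, Mantova and Matusinski~\cite{BKMM}. Descent from a bad path to a simpler one is used by Bagayoko and van der Hoeven~\cite[\S5.5]{BH} for a hyperserial version of (T4). Finally, Lemma~\ref{initialgroup} is known from~\cite[Theorem 18]{EH} and~\cite[Theorem 5.1]{EK0}; we include a proof so that nothing depends on those results.

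We work in NBG with Global Choice. Groups and fields may be proper classes, but the support of a series is always a set.

%------------------------------------------------%
\section{Preliminaries I: surreal numbers}\label{sec:P1}
%------------------------------------------------%
We write $x<_sy$ if $x$ is a predecessor of $y$ in the surreal tree. The symbols $x^L$ and $x^R$ range over the predecessors of $x$ that are smaller and larger than $x$, respectively. For sets $L<R$, the simplest number between $L$ and $R$ is denoted $\{L\,|\,R\}$, and the members of $L\cup R$ are the \textbf{options} of this representation. We say that $x$ \textbf{has options in} a class $X$ if $x=\{L\,|\,R\}$ for some subsets $L,R$ of $X$. The following facts are in~\cite[Chapters 2--4]{GO}.

\begin{enumerate}[(S1)]
\item We have $x=\{x^L\,|\,x^R\}$, and $x\leq_sy$ if and only if $x^L<y<x^R$ for all $x^L,x^R$. If $x=\{L\,|\,R\}$, then $x\leq_sy$ whenever $L<y<R$; moreover, each $x^L$ is at most some member of $L$, and each $x^R$ is at least some member of $R$.
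\item We have $-x=\{-x^R\,|\,-x^L\}$ and $x+y=\{x^L+y,\,x+y^L\,|\,x^R+y,\,x+y^R\}$. These formulas remain valid when the predecessors are replaced by the options of arbitrary representations of $x$ and $y$. The product $xy$ has options among the numbers $x'y+xy'-x'y'$ with $x'<_sx$ and $y'<_sy$. The ring $\D$ of dyadic rationals is initial.
\end{enumerate}

\begin{lemma}\label{addone}
If $X$ is initial and $x$ has options in $X$, then $X\cup\{x\}$ is initial.
\end{lemma}
\begin{proof}
Let $y<_sx$, say with $y<x$. By (S1), there is $l\in X$ with $y\leq l<x$, and the class $\{w:y\leq_sw\}$ is convex. Hence $y\leq_sl$, so $y\in X$.
\end{proof}

%-----------------------%
\subsection{Hahn series and Conway names}
%-----------------------%
For an ordered class $S$, let $\R((t^S))$ be the ordered group of series $x=\sum_{s\in S}x_st^s$ with real coefficients whose \textbf{support} $\supp x:=\{s:x_s\neq0\}$ is a reverse well-ordered set. (This group is written $\R((t^S))_{\On}$ in~\cite{EK}.) The members of $\supp x$ are the \textbf{exponents} of $x$. If $x\neq0$, then its largest exponent is denoted $c(x)$, and $x$ has the sign of $x_{c(x)}$. For nonzero $x,y$ we write $x\prec y$ if $c(x)<c(y)$, and we put $0\prec y$.

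Let $x_{>s}:=\sum_{u>s}x_ut^u$. A subgroup of $\R((t^S))$ is \textbf{truncation closed} if it contains $x_{>s}$ whenever it contains $x$, and \textbf{cross sectional} if it contains $t^s$ for all $s\in S$. If $\Gamma$ is an ordered abelian group, then $\R((t^\Gamma))$ is an ordered field, called a \textbf{Hahn field}. Its \textbf{purely infinite} elements are those with support in $\Gamma^{>0}$.

Conway names identify $\No$ with the Hahn field $\R((\omega^{\No}))$, and we use the above notation for surreals with $\omega$ in place of $t$. We have
\begin{align}
\omega^s\ &=\ \big\{0,\,2^k\omega^{s^L}\,\big|\,2^{-k}\omega^{s^R}\big\}&&(k\in\N),\label{eq:omega}\\
x\ &=\ \big\{x_{>s}+q\omega^s\,\big|\,x_{>s}+q'\omega^s\big\}&&(s\in\supp x,\ \ q,q'\in\D,\ \ q<x_s<q');\label{eq:name}
\end{align}
see~\cite[Chapter 5]{GO} and, for~\eqref{eq:name} in this form,~\cite[\S2.3]{BM}.

A strictly increasing map $f:S\to\No$ induces an embedding of ordered groups
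\[
\hat f:\R((t^S))\to\No,\qquad \sum_sx_st^s\ \mapsto\ \sum_sx_s\omega^{f(s)},
\]
which respects truncations and infinite sums. If $f$ is an embedding of ordered groups, then $\hat f$ is an embedding of ordered fields.

%-----------------------%
\subsection{Initial subgroups}
%-----------------------%
\begin{lemma}\label{initialgroup}
If $G\subseteq\No$ is initial, then so is every divisible, truncation closed, cross sectional subgroup $B$ of $\R((\omega^G))$.
\end{lemma}
\begin{proof}
Let $B_0$ be the largest initial subclass of $B$. By Lemma~\ref{addone}, a member of $B$ that has options in $B_0$ belongs to $B_0$. Induction on simplicity with (S2) therefore shows that $B_0$ is a subgroup, and then that $qx\in B_0$ for all $q\in\D$ and $x\in B_0$. As $G$ is initial, induction with~\eqref{eq:omega} gives $\omega^s\in B_0$ for all $s\in G$. Finally, induction on the length of the Conway name, using~\eqref{eq:name}, puts every $x\in B$ in $B_0$.
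\end{proof}

%------------------------------------------------%
\section{Preliminaries II: surreal exponentiation}\label{sec:P2}
%------------------------------------------------%
Let $\log$ be the inverse of the Kruskal--Gonshor exponential. It is an isomorphism of ordered groups $\No^{>0}\to\No$ that extends the natural logarithm, and $\log(1+\epsilon)$ is given by its Taylor series for $\epsilon\prec1$~\cite[Chapter 10]{GO}. It also satisfies $\log y\leq y-1$, for instance by~\cite{vdDE}. On monomials it is described by the next result, which is from~\cite[Chapter 10]{GO}; see also~\cite[\S\S12--13]{Be}.

\begin{proposition}[Gonshor]\label{gonshor}
There is a strictly increasing bijection $h:\No\to\No^{>0}$ such that $\log\omega^\gamma=\hat h(\gamma)$ for all $\gamma\in\No$. The map $h$ and its inverse $g$ satisfy
\begin{align}
h(z)\ &=\ \big\{0,\,h(z^L)\,\big|\,h(z^R),\,2^{-k}\omega^z\big\}&&(k\in\N),\label{eq:h}\\
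g(x)\ &=\ \big\{c(x),\,g(x^L)\,\big|\,g(x^R)\big\}&&(x^L>0).\label{eq:g}
\end{align}
\end{proposition}

By~\eqref{eq:h}, every exponent of $h(z)$ is smaller than $z$. Also, if $z=\{L\,|\,R\}$ is any representation, then
\begin{equation}\label{eq:uniform}
h(z)\ =\ \big\{0,\,h(L)\,\big|\,h(R),\,2^{-k}\omega^z\big\}.
\end{equation}
Indeed, $h(z)$ lies between these options, and by (S1) any number between them lies between the options in~\eqref{eq:h}.

%------------------------------------------------%
\section{Transserial Hahn fields}\label{sec:TF}
%------------------------------------------------%
We recall the definitions from~\cite[\S6]{EK}. A \textbf{logarithm} on an ordered field $K$ is an embedding of ordered groups $\log:K^{>0}\to K$ with $\log y\leq y-1$ for all $y>0$. When it is onto, $K$ is an \textbf{ordered exponential field}. An \textbf{exponential subfield} of a field with a logarithm is a subfield $K$ with $\log(K^{>0})=K$.

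A \textbf{logarithmic Hahn field} is a Hahn field $\R((t^\Gamma))$ with a logarithm such that each
\[
\ell(\gamma)\ :=\ \log t^\gamma\qquad(\gamma\in\Gamma)
\]
is purely infinite, and such that for all $r\in\R^{>0}$, $\gamma\in\Gamma$ and $\epsilon\prec1$,
\begin{equation}\label{eq:log}
\log\big(rt^\gamma(1+\epsilon)\big)\ =\ \ell(\gamma)+\ln r+\sum_{n\geq1}(-1)^{n-1}\epsilon^n/n.
\end{equation}
Note that $\ell:\Gamma\to\R((t^{\Gamma^{>0}}))$ is an embedding of ordered groups. By \S\ref{sec:P2}, $\No$ is a logarithmic Hahn field, with $\ell=\hat h$.

The following terms will be used both for $\lambda=\ell$ and for $\lambda=h$ (with $\omega$ in place of $t$). A class $P$ is \textbf{$\lambda$-closed} if $\supp\lambda(p)\subseteq P$ for all $p\in P$. A \textbf{$\lambda$-path} is a sequence $(s_n)_{n\in\N}$ with $s_{n+1}\in\supp\lambda(s_n)$ for all $n$. Its $n$th step is \textbf{atomic} if
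\[
\lambda(s_n)\ =\ \lambda(s_n)_{>s_{n+1}}\pm t^{s_{n+1}}.
\]

\begin{definition}
A logarithmic Hahn field is \textbf{transserial} if it satisfies Schmeling's axiom:
\begin{enumerate}
\item[(T4)] in every $\ell$-path, all but finitely many steps are atomic.
\end{enumerate}
\end{definition}

If $\Delta$ is an $\ell$-closed subgroup of $\Gamma$, then $\R((t^\Delta))$ is closed under $\log$ by~\eqref{eq:log}. It is thus a logarithmic Hahn field, and it is transserial if $\R((t^\Gamma))$ is.

%------------------------------------------------%
\section{The surreals as a transserial Hahn field}\label{sec:SL}
%------------------------------------------------%
In the two lemmas of this section, the class $G$ is not assumed to be initial. This is what allows us to apply them directly to a least counterexample to (T4).

\begin{lemma}\label{newterm}
Let $G\subseteq\No$, let $x$ have options in $\R((\omega^G))$, and suppose that $\supp x\not\subseteq G$. Then $x$ has exactly one exponent $v$ outside $G$. Moreover, $x=x_{>v}\pm\omega^v$, and $v$ has options in $G$.
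\end{lemma}
\begin{proof}
Write $x=\{L\,|\,R\}$ with $L,R\subseteq\R((\omega^G))$. Let $v$ be the largest exponent of $x$ outside $G$, and put $d:=x_{>v}$. Replacing $x$ by $-x$ if necessary, we assume that $x>d$. Let $H\subseteq G$ be the set of all exponents of members of $L\cup R\cup\{d\}$, and put
\[
u\ :=\ \{H^{<v}\,|\,H^{>v}\},\qquad y\ :=\ d+\omega^u.
\]
Then $u\leq_sv$, and both $u$ and $v$ are smaller than every exponent of $d$. It suffices to prove that $x=y$, since this forces $v=u$.

The numbers $x-d$ and $y-d$ are positive, and their largest exponents $v$ and $u$ lie outside $H$ and in the same cut of $H$. They therefore lie on the same side of each number with support in $H$, in particular of $a-d$ for each $a\in L\cup R$. Thus $L<y<R$, and so $x\leq_sy$.

By (S2), $y$ has a representation with options of two kinds: $d'+\omega^u$, where $d'$ is an option of $d$ from~\eqref{eq:name}, and $d+w$, where $w$ is an option of $\omega^u$ from~\eqref{eq:omega}. The number $x$ lies on the same side as $y$ of each option of the first kind, because $c(d-d')\in\supp d$ and hence $x-y\prec d-d'$. The same is true of the second kind, because $x-d>0$ and $u^L<v<u^R$. Thus $y\leq_sx$.
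\end{proof}

\begin{lemma}\label{path}
Let $G\subseteq\No$ be $h$-closed, and let $(z_n)_{n\in\N}$ be an $h$-path in $\No\setminus G$ such that $z_0$ has options in $G$. Then every step of the path is atomic, and each $z_n$ has options in $G_n:=G\cup\{z_0,\ldots,z_{n-1}\}$.
\end{lemma}
\begin{proof}
We show by induction that $z_n$ has options in $G_n$ and that $h(G_n)\subseteq\R((\omega^{G_{n+1}}))$. For $n=0$ this holds by hypothesis. Suppose it holds for $n$. By~\eqref{eq:uniform}, $h(z_n)$ has options in $\R((\omega^{G_{n+1}}))$. Its exponent $z_{n+1}$ is outside $G_{n+1}$, since the path avoids $G$ and is strictly decreasing. Lemma~\ref{newterm} now shows that the $n$th step is atomic, that $z_{n+1}$ has options in $G_{n+1}$, and that $\supp h(z_n)\subseteq G_{n+2}$. This completes the induction.
\end{proof}

\begin{proposition}[Berarducci and Mantova]\label{T4}
The logarithmic Hahn field $\No$ is transserial.
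\end{proposition}
\begin{proof}
Call a path \emph{bad} if infinitely many of its steps are not atomic. If $(\gamma_n)$ is an $\ell$-path in $\No$, then $\gamma_n>0$ for $n\geq1$. Since $\ell=\hat h$, the sequence $(g(\gamma_n))_{n\geq1}$ is an $h$-path with the same atomic steps. So it suffices to show that no $h$-path is bad.

Let $G$ be the class of numbers at which no bad $h$-path starts. It is $h$-closed, since a bad path stays bad when a term is put in front of it. Suppose that $G\neq\No$. Take $z_0\notin G$ with all its predecessors in $G$, and a bad $h$-path $(z_n)$ starting at $z_0$. All tails of this path are bad, so it avoids $G$. By Lemma~\ref{path}, all its steps are atomic, a contradiction.
\end{proof}

%------------------------------------------------%
\section{Transserial embeddings}\label{sec:TE}
%------------------------------------------------%
This section is devoted to the following result.

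\begin{theorem}\label{embed}
Let $\T=\R((t^\Gamma))$ be a transserial Hahn field such that $\ell(\Gamma)$ is a divisible, truncation closed, cross sectional subgroup of $\R((t^{\Gamma^{>0}}))$. Then there is an embedding of ordered groups $\iota:\Gamma\to\No$ with initial image such that $\hat\iota:\T\to\No$ commutes with $\log$.
\end{theorem}

Fix such a field $\T$ and put $S:=\Gamma^{>0}$. The group $\Gamma\cong\ell(\Gamma)$ is divisible, and for $s\in S$ we have
\[
0\ <\ \ell(s)\ =\ 2\ell(s/2)\ <\ 2t^{s/2}\ \prec\ t^s.
\]
Hence $\ell$-paths in $S$ are strictly decreasing. For $P\subseteq S$, put
\[
J_P\ :=\ \ell(\Gamma)\cap\R((t^P)),\qquad P^+\ :=\ \{s\in S:\supp\ell(s)\subseteq P\}.
\]
Then $J_P$ is a divisible, truncation closed, cross sectional subgroup of $\R((t^P))$, and $J_P^{>0}=\ell(P^+)$.

\begin{definition}
An \textbf{$h$-embedding} is a strictly increasing map $f:P\to\No$ such that $P\subseteq S$ is $\ell$-closed, $f(P)$ is initial, and
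\begin{equation}\label{eq:hemb}
h(f(p))\ =\ \hat f(\ell(p))\qquad\text{for all }p\in P.
\end{equation}
\end{definition}

The empty map is an $h$-embedding, and so is the union of any chain of $h$-embeddings. By~\eqref{eq:hemb}, the image of an $h$-embedding is $h$-closed.

%-----------------------%
\subsection{Extending $h$-embeddings}
%-----------------------%
\begin{lemma}\label{expstep}
Every $h$-embedding $f:P\to\No$ extends to an $h$-embedding with domain $P^+$.
\end{lemma}
\begin{proof}
Since $P\subseteq P^+$, the class $P^+$ is $\ell$-closed. The map $s\mapsto g(\hat f(\ell(s)))$ on $P^+$ is strictly increasing, extends $f$, and satisfies~\eqref{eq:hemb}. Its image is $g(B^{>0})$, where $B:=\hat f(J_P)$ is initial by Lemma~\ref{initialgroup}. Let $X$ be the largest initial subclass of $g(B^{>0})$, so that $f(P)\subseteq X$. For $x\in B^{>0}$ we have $c(x)\in f(P)$, and the positive predecessors of $x$ lie in $B^{>0}$. By~\eqref{eq:g} and Lemma~\ref{addone}, induction on simplicity gives $g(x)\in X$ for all $x\in B^{>0}$. Thus the image is initial.
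\end{proof}

\begin{lemma}\label{pathstep}
Let $f:P\to\No$ be an $h$-embedding, where $P$ is a set and $P=P^+\neq S$. Then $f$ extends to an $h$-embedding with strictly larger domain.
\end{lemma}
\begin{proof}
For each $s\in S\setminus P$, the series $\ell(s)$ has an exponent outside $P$. Passing repeatedly to the largest such exponent yields an $\ell$-path in $S\setminus P$. By (T4), it has a tail $(s_n)_{n\in\N}$ with
\[
\ell(s_n)\ =\ d_n+\epsilon_nt^{s_{n+1}},\qquad d_n:=\ell(s_n)_{>s_{n+1}}\in J_P,\qquad\epsilon_n=\pm1.
\]
Say that $z\in\No$ \emph{matches} $s\in S\setminus P$ if $f(P^{<s})<z<f(P^{>s})$. We define numbers $z_n$ matching $s_n$, starting with
\[
z_0\ :=\ \big\{f(P^{<s_0})\,\big|\,f(P^{>s_0})\big\}.
\]
Suppose that $z_n$ matches $s_n$. Then for every $a\in J_P$,
\begin{equation}\label{eq:sign}
h(z_n)-\hat f(a)\quad\text{and}\quad\ell(s_n)-a\quad\text{are nonzero and have the same sign.}
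\end{equation}
Indeed, if $a\leq0$, then both are positive. If $a>0$, then $a=\ell(p)$ for some $p\in P^+=P$, and the two differences are $h(z_n)-h(f(p))$ and $\ell(s_n)-\ell(p)$.

Put $w:=\epsilon_n\big(h(z_n)-\hat f(d_n)\big)$. Taking $a=d_n$ in~\eqref{eq:sign} gives $w>0$. Taking $a=d_n+\epsilon_nqt^p$, with $p\in P$ and $q\in\Q^{>0}$, shows that $w-q\omega^{f(p)}$ has the sign of $t^{s_{n+1}}-qt^p$. As $q$ is arbitrary, $\omega^{f(p)}\prec w$ if $p<s_{n+1}$, and $w\prec\omega^{f(p)}$ if $p>s_{n+1}$. Hence $z_{n+1}:=c(w)$ matches $s_{n+1}$. In particular, $z_{n+1}$ is smaller than every exponent of $\hat f(d_n)$. It follows that $h(z_n)_{>z_{n+1}}=\hat f(d_n)$, and that $z_{n+1}$ occurs in $h(z_n)$ with a coefficient of sign $\epsilon_n$.

We have built an $h$-path $(z_n)$ avoiding the $h$-closed set $f(P)$, and $z_0$ has options in $f(P)$. By Lemma~\ref{path},
\begin{equation}\label{eq:atomic}
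h(z_n)\ =\ \hat f(d_n)+\epsilon_n\omega^{z_{n+1}}\qquad\text{for all }n,
\end{equation}
and $z_n$ has options in $f(P)\cup\{z_0,\ldots,z_{n-1}\}$. Extend $f$ to the $\ell$-closed set $P\cup\{s_n:n\in\N\}$ by $s_n\mapsto z_n$. The extension is strictly increasing, because $z_n$ matches $s_n$ and both paths are strictly decreasing. Its image is initial by Lemma~\ref{addone}, and it satisfies~\eqref{eq:hemb} by~\eqref{eq:atomic}.
\end{proof}

\begin{proposition}\label{total}
There is an $h$-embedding with domain $S$.
\end{proposition}
\begin{proof}
If $\Gamma$ is a set, then any $h$-embedding extends to one with domain $S$: apply Lemma~\ref{expstep} when $P\neq P^+$ and Lemma~\ref{pathstep} when $P=P^+\neq S$, and take unions at limit stages.

If $\Gamma$ is a proper class, enumerate it as $(\gamma_\alpha)_{\alpha\in\On}$. Let $\Delta_\alpha$ be the smallest divisible $\ell$-closed subgroup of $\Gamma$ that contains $\{\gamma_\beta:\beta\leq\alpha\}$ and is closed under the operations
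\[
\gamma\mapsto\ell^{-1}(t^\gamma)\quad(\gamma>0),\qquad\qquad(\gamma,\delta)\mapsto\ell^{-1}\big(\ell(\gamma)_{>\delta}\big).
\]
Supports are sets, so $\Delta_\alpha$ is a set, obtained in $\omega$ closure steps. The field $\R((t^{\Delta_\alpha}))$ satisfies the hypotheses of Theorem~\ref{embed}. By the first case, we can recursively choose $h$-embeddings $f_\alpha$ with domain $\Delta_\alpha^{>0}$ extending $\bigcup_{\beta<\alpha}f_\beta$. Their union has domain $S$.
\end{proof}

%-----------------------%
\subsection{From $h$-embeddings to field embeddings}
%-----------------------%
\begin{proof}[Proof of Theorem~\ref{embed}]
Let $f:S\to\No$ be an $h$-embedding and put $\iota:=\hat f\circ\ell$. This is an embedding of ordered groups $\Gamma\to\No$, and its image $\hat f(\ell(\Gamma))$ is initial by Lemma~\ref{initialgroup}. By~\eqref{eq:hemb}, $\iota$ agrees with $h\circ f$ on $S$. So Proposition~\ref{gonshor} gives
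\[
\log\omega^{\iota(\gamma)}\ =\ \hat h\big(\hat f(\ell(\gamma))\big)\ =\ \hat\iota(\ell(\gamma))\ =\ \hat\iota(\log t^\gamma)\qquad\text{for all }\gamma\in\Gamma.
\]
As $\hat\iota$ fixes $\R$ and respects infinite sums,~\eqref{eq:log} shows that it commutes with $\log$ on all of $\T^{>0}$.
\end{proof}

\begin{remark}
By Lemma~\ref{initialgroup}, $\hat\iota(\T)$ is initial. Theorem~\ref{embed} therefore contains~\cite[Theorem 8.1]{EK}, which assumes in place of divisibility that $\Gamma$ is a Hahn space over an Archimedean ordered field.
\end{remark}

%------------------------------------------------%
\section{Initial embeddings of ordered exponential fields}\label{sec:IE}
%------------------------------------------------%
We can now prove the theorem of Ehrlich and Kaplan.

\begin{theorem}\label{main}
For an ordered exponential field $A$, whose universe may be a set or a proper class, the following are equivalent:
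\begin{enumerate}[(i)]
\item $A$ is isomorphic to an initial exponential subfield of $\No$;
\item $A$ is isomorphic to a truncation closed, cross sectional exponential subfield of a transserial Hahn field.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K$ be an initial exponential subfield of $\No$, and let $\Gamma$ be the group $\{\gamma\in\No:\omega^\gamma\in K\}$. For $x\in K$ and $s\in\supp x$, we have $x_{>s}\leq_sx$ by~\eqref{eq:name} and $\omega^s\leq_s|x-x_{>s}|$ by~\eqref{eq:omega}. Hence $x_{>s}\in K$ and $s\in\Gamma$, so $K$ is a truncation closed, cross sectional subfield of $\R((\omega^\Gamma))$. Since $\log\omega^\gamma\in K$ for all $\gamma\in\Gamma$, the group $\Gamma$ is $\ell$-closed. By Proposition~\ref{T4}, $\R((\omega^\Gamma))$ is a transserial Hahn field. Thus (i) implies (ii).

Conversely, let $K$ be a truncation closed, cross sectional exponential subfield of a transserial Hahn field $\R((t^\Gamma))$, and let $J$ be the group of purely infinite elements of $K$. Then $\ell(\Gamma)\subseteq J$. Each $a\in J$ has the form $\log(rt^\gamma(1+\epsilon))$, and comparing purely infinite parts in~\eqref{eq:log} gives $a=\ell(\gamma)$. So $\ell(\Gamma)=J$, which is a divisible, truncation closed, cross sectional subgroup of $\R((t^{\Gamma^{>0}}))$. Take $\iota$ as in Theorem~\ref{embed}. Then $\hat\iota$ maps $K$ isomorphically onto an exponential subfield of $\No$. This subfield is truncation closed and cross sectional in $\R((\omega^{\iota(\Gamma)}))$, and $\iota(\Gamma)$ is initial, so $\hat\iota(K)$ is initial by Lemma~\ref{initialgroup}.
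\end{proof}

\end{document}
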